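# The percolation threshold of random walk worms for every length distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical intensity of a Poisson cloud of random walks on $\mathbb Z^d$, $d\ge2$, with an arbitrary length distribution, up to constants depending only on $d$. For $d\ge5$ there is a subcritical phase if and only if the length has finite second moment, which answers a question of Ráth and Rokob. For $d=4$ there is one if and only if the truncated second moment grows at most logarithmically. For $d=2$ our criterion disproves a conjecture of the same authors.

## 1. Introduction

Let $L$ be a random positive integer. The length of a path is its number of vertices, and $P_x^\ell$ is the law of a simple random walk of length $\ell$ from $x\in\mathbb Z^d$. The *worm model* of Ráth and Rokob [RR] at intensity $v>0$ is the Poisson process $\omega$ of finite paths, called worms, with intensity measure
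$$\mu=v\sum_{x\in\mathbb Z^d}\sum_{\ell\ge1}\mathbb P(L=\ell)\,P_x^\ell .$$
The model *percolates* if the set of visited sites has an infinite nearest-neighbour component. By ergodicity this has probability 0 or 1. Let $v_c$ be the critical intensity. Geometric $L$ gives finitary random interlacements, for which Cai and Zhang [CZ1] proved that the transition is nontrivial.

### Previous results

- Ráth and Rokob [RR, §1.1] proved that
$$v_c\ge \frac1{(2d+1)\,\mathbb E[L^2]}.\tag{1}$$
For $d\ge5$ they gave a sufficient condition for $v_c=0$, which covers $\mathbb P(L=\ell)\propto(\log\log\ell)^\varepsilon/(\ell^3\log\ell)$ with $\varepsilon>0$. They asked whether $\mathbb E[L^2]=\infty$ always suffices [RR, §1.2]. For $d=2$ they conjectured that $v_c>0$ if and only if $\mathbb E[L]<\infty$ [RR, §1.5.1].
- Pete and Rokob [PR] proved the second moment criterion on nonamenable unimodular transitive graphs. They record the case of $\mathbb Z^d$ as open.
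- Chang [Ch] showed that there is a subcritical phase if the intensity of objects crossing an annulus is bounded over all scales. For the related loop soup, see [CS] and, for logarithmic corrections in $d=4$, [V].
- Cai and Zhang [CZ2] found the order of the threshold for geometric lengths. Bi, Cai, Li, Ráth and Zhang [BCLRZ] found its exact asymptotics in $d\ge4$ for families whose second moment is carried by lengths comparable to the mean. These results concern a single length scale.

### The new result

Put $\Psi_d=\sup_{n\ge1}n^{d/2}\,\mathbb P(L\ge n)$ and
$$
\Phi_d=\begin{cases}
\mathbb E[L^2], & d\ge5,\\[2pt]
\displaystyle\sup_{n\ge1}\frac{\mathbb E[L^2;\,L\le n]}{1+\log n}, & d=4,\\[2pt]
\Psi_3, & d=3,\\
\Psi_2, & d=2\text{ and }\mathbb E[L/(1+\log L)]<\infty,\\
\infty, & d=2\text{ and }\mathbb E[L/(1+\log L)]=\infty.
\end{cases}
$$

**Theorem 1.** *For each $d\ge2$ there are $c,C\in(0,\infty)$ such that, for every law of $L$,*
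$$c/\Phi_d\le v_c\le C/\Phi_d .$$
*In particular, $v_c=0$ if and only if $\Phi_d=\infty$.*

For $d\ge5$ this answers the question of [RR] and shows that (1) is always sharp up to a constant.

For $d=4$ and $\mathbb P(L=\ell)\asymp\ell^{-3}(\log\ell)^a$, it gives $v_c>0$ exactly when $a\le0$. It also gives $v_c>0$ when $L$ takes the values $\ell_k=2^{2^k}$ with probabilities proportional to $\ell_k^{-2}\log\ell_k$. Neither (1) nor the annulus condition covers that law.

For $d=2$ and $\mathbb P(L=\ell)\asymp1/(\ell^2\log\ell)$, it gives $v_c>0$ although $\mathbb E[L]=\infty$. So the planar conjecture is false.

The main work is the upper bound for $d\ge4$ and the lower bound for $d=4$. The case $d=3$ is close to known arguments.

### Method and credit

Like [CZ1], we split the Poisson paths at a chosen step, assign paths to boxes by an endpoint to obtain independence, and run a recursion over scales. There the recursion, which goes back to Sznitman's decoupling method, controls crossing probabilities. We use such a recursion in Section 7, and different ones on capacities in Sections 2–5 and on connection kernels in Section 6.

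Fattening long worms with short ones to increase their capacity is an idea of [RR]. The new point is Proposition 4(b), in which the gain is quadratic in the capacity already achieved. Each round can therefore use a fixed fraction of the remaining second moment, and a bounded total suffices.

### Conventions

We write $|\cdot|$ for the sup norm, $B(x,R)$ for its closed balls, and $B(R)=B(0,R)$. Constants $c,C$, and those implicit in $\asymp$, depend only on $d$. We write $\theta_t\gamma=(\gamma_t,\gamma_{t+1},\dots)$.

The walks $X,Y$ are independent simple random walks from $0$, independent of $\omega$, and $p_t(x)=\mathbb P(X_t=x)$. We use the local central limit theorem and the standard bounds
$$p_t(x)\le C(1+t)^{-d/2},\qquad \mathbb E\max_{s\le t}|X_s|^4\le Ct^2 .$$
See [LL] for these and for the potential theory below.

The starting points of the worms form a Bernoulli site percolation of density $1-e^{-v}$. Hence
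$$\text{if there is no percolation, then } v\le C.\tag{2}$$

## 2. Segments and fattened walks

In Sections 2–5 we assume $d\ge3$. The Green function satisfies $G(x)=\sum_tp_t(x)\le C(1+|x|)^{2-d}$. For a finitely supported measure $\sigma$, let $|\sigma|$ be its mass and $G\sigma=G*\sigma$. The energy
$$\mathcal E(\sigma,\sigma')=\sum_{x,y}\sigma(x)G(x-y)\sigma'(y)$$
is positive definite, and we write $\mathcal E(\sigma)=\mathcal E(\sigma,\sigma)$.

For a finite set $A$, the equilibrium measure $e_A$ has mass $\operatorname{cap}A$ and satisfies $Ge_A\le1$. Its normalization $\nu_A$ minimizes $\mathcal E$ among probability measures on $A$, and $\mathcal E(\nu_A)=1/\operatorname{cap}A$.

A length in $[4^j,4^{j+1})$, or a worm of such a length, has *class* $j$. Let $\omega_{<j}$ be the worms of class less than $j$. Define
$$a_j=16^j\,v\,\mathbb P(L\text{ has class }j),\qquad b_j=2^{(4-d)j},$$
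and write $a[j,k]=\sum_{i=j}^ka_i$ and $b[j,k]=\sum_{i=j}^kb_i$.

**Lemma 2.** *Let $J$ be a finite set of classes and $\sigma$ a finitely supported measure. Put*
$$\tilde\sigma=\sigma\,(1-G\sigma)_+,\qquad \lambda_J(s)=v\,\mathbb P(L\ge s,\ L\text{ has class in }J).$$
*Then $|\tilde\sigma|\ge|\sigma|-\mathcal E(\sigma)$. Using independent extra randomness, one can select terminal segments of distinct worms with classes in $J$ so that they form a Poisson process of intensity*
$$\sum_x\sum_{s\ge1}\tilde\sigma(x)\lambda_J(s)P_x^s .$$

*Proof.* The mass bound is immediate. Let $\sigma'=\min(\sigma,1)$. Mark each visit of each worm to a site $x$ independently with probability $\sigma'(x)$, and keep the segment from the first mark onwards.

By reversibility, worms of length $\ell\ge s$ produce segments of length $s$ starting at $x$ with intensity
$$v\,\mathbb P(L=\ell)\,\sigma'(x)\,\mathbb E\Big[\prod_{t=1}^{\ell-s}\big(1-\sigma'(x+X_t)\big)\Big]\,P_x^s .$$
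The expectation is at least $(1-G\sigma(x))_+$. Also $\sigma'(1-G\sigma)_+=\tilde\sigma$, because $G\sigma\ge\sigma$. Sum over $\ell$ and thin. ∎

Let $\gamma$ be a path from $x$ with at least $4^j$ steps. Stop it at time $4^j$, or on reaching distance $2^j$ from $x$ if that happens earlier. The *fattened piece* $F_j(\gamma)$ is the set of sites joined to $x$ by edges inside $B(x,2^j)$ that are traversed by

- the stopped path, or
- a worm of $\omega_{<j}$ whose **final point** lies in $B(x,2^j)$.

Given the paths, fattened pieces in disjoint balls are independent. Our induction concerns the statement
$$H(j,r):\qquad \mathbb P\big(\operatorname{cap}F_j(X)\ge4^j/r\big)\ge\tfrac12 .$$
It remains true when $r$ is increased. Since $0\in F_0(X)$, the statement $H(0,G(0))$ holds.

**Lemma 3.** *For each $p>0$ there is an integer $m=m(p,d)$ such that, for all $j$ and $\kappa$,*
$$\mathbb P(\operatorname{cap}F_j(X)\ge\kappa)\ge p\quad\Longrightarrow\quad\mathbb P(\operatorname{cap}F_{j+m}(X)\ge\kappa)\ge\tfrac12 .$$

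*Proof.* Choose $N$ with $(1-p)^N\le1/4$. Let $\tau_i$ be the first time at which $|X|=3i2^j$. The balls $B(X_{\tau_i},2^j)$ are disjoint, and the piece started at $\tau_i$ stops before $\tau_{i+1}$. By the strong Markov property, the capacities of $F_j(\theta_{\tau_i}X)$, $0\le i<N$, are independent copies of $\operatorname{cap}F_j(X)$. With probability at least $3/4$, one of them is at least $\kappa$.

Optional stopping gives $\mathbb E\tau_N\le d(3N)^24^j$. So for large $m$ we have $2^m>3N$ and $\mathbb P(\tau_N\le4^{j+m})\ge3/4$. On the latter event all these pieces lie in $F_{j+m}(X)$. ∎

## 3. Growth of capacity

**Proposition 4.** *There are an integer $D\ge1$ and a constant $C_1\ge1$, depending only on $d$, with the following properties. Suppose that $H(j,r)$ holds, $k\ge j+2$, and $b:=b[j,k]\le r$.*

*(a) Then $H(k+D,\,C_1r)$ holds.*

*(b) Put $\alpha=a[j+2,k]$ and $a^*=\max_{j+2\le i\le k}a_i$. If $\alpha\ge r$, then*
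$$H\Big(k+D,\ C_1\Big(\frac{r(r+a^*)}{\alpha}+b\Big)\Big)\quad\text{holds.}$$

*Proof.* We fatten $X$ at scale $j$, attach longer worms to the result, and fatten those worms at scale $j$ too. Put
$$R=2^j,\qquad T=4^j,\qquad N=4^{k-j}\ge16,\qquad\kappa=T/r .$$

**Step 1: energy estimates.** Define
$$h(z)=\kappa^{-1}\mathbf 1_{\{|z|\le4R\}}+(R+|z|)^{2-d},\qquad h^*(z)=\max_{|y|\le2R}h(z+y).$$
If $A\subset B(x,R)$ and $A'\subset B(x',R)$ both have capacity at least $\kappa$, then
$$\mathcal E(\nu_A,\nu_{A'})\le Ch(x-x').\tag{3}$$
This follows from Cauchy–Schwarz when $|x-x'|\le4R$, and from the bound on $G$ otherwise.

We have $h^*(z)\le\kappa^{-1}\mathbf 1_{\{|z|\le6R\}}+C(R+|z|)^{2-d}$ and $R^{2-d}=b_j/T$. The bound on $p_t$ therefore gives, for $n\ge0$,
$$\mathbb E\,h^*(X_{nT})\le C\varphi(n),\qquad\varphi(n)=\frac{r(1+n)^{-d/2}+b_j(1+n)^{1-d/2}}T.\tag{4}$$
Grouping terms between consecutive powers of $4$ shows that $b_j\sum_{0\le u<4N}(1+u)^{1-d/2}\le Cb$. Consequently
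$$\sum_{0\le u<4N}\varphi(n+u)\le\frac CT\big(r(1+n)^{1-d/2}+b\big)\le\frac C\kappa.\tag{5}$$

Call a site *black* if its first coordinate lies in $[0,2R)$ modulo $8R$, and *white* if it lies in $[4R,6R)$ modulo $8R$. Black and white sites are more than $2R$ apart.

For every $x$ and every $n\ge4$, the site $x+X_{nT}$ has each colour with probability at least $c$. By the Markov property it is enough to check $n=4$. The probability is then positive for every $R$, and the central limit theorem handles large $R$.

**Step 2: fattening $X$.** Let $I$ be the set of $i\in\{4,\dots,N-1\}$ such that $X_{iT}$ is black and $\operatorname{cap}F_j(\theta_{iT}X)\ge\kappa$. For $i\in I$, let $\nu_i$ be the normalized equilibrium measure of this piece.

By $H(j,r)$ we have $\mathbb E|I|\ge cN$. Since $|I|\le N$, it follows that $\mathbb P(|I|\ge cN)\ge c$. By (4) and (5),
$$Z:=\sum_{0\le i,i'<N}h(X_{iT}-X_{i'T})\quad\text{satisfies}\quad\mathbb EZ\le CN/\kappa .$$
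Hence, for suitable constants, the event
$$\mathcal G=\Big\{|I|\ge cN,\quad Z\le CN/\kappa,\quad\max_{t\le4^k}|X_t|\le C2^k\Big\}$$
has probability at least $c$.

Put $\sigma=\delta\kappa\sum_{i\in I}\nu_i$. On $\mathcal G$ we have $|\sigma|\ge c\delta\kappa N$ and, by (3), $\mathcal E(\sigma)\le C\delta^2\kappa N$. Fix $\delta=\delta(d)\le1$ so that $\mathcal E(\sigma)\le|\sigma|/2$ on $\mathcal G$. On this event,
$$|\tilde\sigma|\asymp\kappa N,\qquad\tilde\sigma\le\kappa\sum_{i\in I}\nu_i,\qquad\operatorname{cap}(\operatorname{supp}\sigma)\ge\frac{|\sigma|^2}{\mathcal E(\sigma)}\ge\frac{c\,4^k}r.\tag{6}$$
For every sufficiently large constant $D_0$, the support of $\sigma$ lies in $F_{k+D_0}(X)$ on $\mathcal G$. Lemma 3 now gives (a).

**Step 3: attaching worms.** Assume $\alpha\ge r$, and let $J=\{j+2,\dots,k\}$. Lengths with class in $J$ lie in $[16T,4NT)$. For $n\ge4$ put
$$w_n=\sum_{s>(n+1)T}\lambda_J(s)=v\,\mathbb E\big[(L-(n+1)T)_+;\ L\text{ has class in }J\big].$$
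For $\ell\ge16T$ we have $\sum_{n\ge4}(\ell-(n+1)T)_+\asymp\ell^2/T$. Thus
$$W:=\sum_{n\ge4}w_n\asymp\frac\alpha T,\qquad w_n\le\sum_{i\in J:\,4^{i+1}>nT}4^{1-i}a_i\le\frac{Ca^*}{nT}.\tag{7}$$
Define the following function of $X$, where $\mathbb E_Y$ averages over $Y$ only:
$$V=\kappa^2\sum_{0\le i,i'<N}\ \sum_{n,n'\ge4}w_nw_{n'}\,\mathbb E_Y\,h^*\big(X_{iT}-X_{i'T}+Y_{(n+n')T}\big).$$
By (4), (5), (7) and $\sum n^{-d/2}<\infty$,
$$\mathbb EV\le\frac{C\kappa^2NW}T\sum_{n\ge4}w_n\big(rn^{1-d/2}+b\big)\le\frac{C(\kappa NW)^2}{4^k}\Big(\frac{ra^*}\alpha+b\Big).\tag{8}$$
For a large constant $C$, the event $\mathcal G'=\mathcal G\cap\{V\le C\,\mathbb EV\}$ still has probability at least $c$.

Let $\mathcal F$ be generated by $X$ and by the worms of $\omega_{<j}$ that end within distance $R$ of a black site. Both $\mathcal G'$ and $\sigma$ are $\mathcal F$-measurable. Condition on $\mathcal F$, assume $\mathcal G'$, and apply Lemma 2 to $\sigma$ and $J$.

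A *post* is a pair $(\eta,n)$, where $\eta$ is a selected segment, $n\ge4$, and the length of $\eta$ exceeds $(n+1)T$. Its position is $\eta_{nT}$. The number $S$ of posts satisfies
$$M:=\mathbb E[S\mid\mathcal F]=|\tilde\sigma|\,W\asymp\kappa NW\asymp N\alpha/r .$$
In particular $M\ge cN$. Each segment has at most $4N$ posts, so the Poisson variance formula gives
$$\mathbb E[S^2\mid\mathcal F]\le M^2+4NM\le CM^2 .$$

**Step 4: fattening the attached worms.** Call a post $(\eta,n)$ *useful* if

- $\eta_{nT}$ is white,
- $\operatorname{cap}F_j(\theta_{nT}\eta)\ge\kappa$, and
- $\eta$ stays within distance $C'2^k$ of its starting point.

The worms of $\omega_{<j}$ that end within distance $R$ of a white site are independent of $\mathcal F$ and of the selected segments. So when $\eta$ has law $P_x^s$ with $s>(n+1)T$, the first two conditions hold with probability at least $c$, by $H(j,r)$. For a large constant $C'$, the third fails with probability at most $c/2$.

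The number $S'\le S$ of useful posts therefore has conditional mean at least $cM$. By the Paley–Zygmund inequality,
$$\mathbb P(S'\ge cM\mid\mathcal F)\ge c.\tag{9}$$

Let $Z'$ be the sum of $h(y-y')$ over all ordered pairs of posts, including the diagonal, where $y,y'$ are their positions.

By (4) and (5), pairs on the same segment contribute at most $CM/\kappa\le CM^24^{-k}r^2/\alpha$ to $\mathbb E[Z'\mid\mathcal F]$. By the Mecke formula and (6), pairs on different segments contribute
$$\sum_{x,x'}\tilde\sigma(x)\tilde\sigma(x')\sum_{n,n'\ge4}w_nw_{n'}\,\mathbb E_Y\,h\big(x-x'+Y_{(n+n')T}\big)\le V .$$
With $\rho=r(r+a^*)/\alpha+b$, the bound (8) now gives $\mathbb E[Z'\mid\mathcal F]\le CM^24^{-k}\rho$ on $\mathcal G'$.

By (9) and Markov's inequality, with conditional probability at least $c$ we have both $S'\ge cM$ and $Z'\le CM^24^{-k}\rho$. Add up the normalized equilibrium measures of the pieces at the useful posts. The sum has mass $S'$ and, by (3), energy at most $CZ'$. So the union of these pieces has capacity at least $c\,4^k/\rho$.

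This union is joined to $0$ through $X[0,4^k]$, the pieces indexed by $I$, and the segments with a useful post. All these objects lie in $B(C2^k)$. Every worm involved has class at most $k$ and ends in that ball. Hence the union lies in $F_{k+D_0}(X)$ for a large constant $D_0$.

Lemma 3 gives (b). Using the same $D_0$ and the same $p$ in both parts gives a common value of $D$. ∎

## 4. A criterion for percolation

The next argument is a block exploration of the kind used in [EP, CZ2, RR]. Here it takes place in the random environment $\omega_{<j}$.

**Proposition 5.** *There are an integer $D'\ge3$ and a constant $C_2\ge1$, depending only on $d$, such that the model percolates whenever $H(j,r)$ holds and $a_{j+D'}\ge C_2r$.*

*Proof.* Put $R=2^j$, $\kappa=R^2/r$, $i=j+D'$ and $R'=2^{i-2}$. For $z\in\mathbb Z^2\times\{0\}^{d-2}$ let
$$Q_z=B(4R'z,R'),\qquad Q_z^+=B(4R'z,R'+R).$$
The boxes $Q_z^+$ are disjoint. Define
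$$\psi(x)=\mathbb P\big(\operatorname{cap}F_j(x+X)\ge\kappa\mid\omega_{<j}\big).$$
This variable lies in $[0,1]$, has mean at least $1/2$, and depends only on worms ending in $B(x,R)$.

Call $z$ *fertile* if the average of $\psi$ over $Q_z$ is at least $1/4$. These events are independent, and the average has variance at most $C(R/R')^d$. Fix $D'$ so large that each site is fertile with probability at least $0.99$, and that the local central limit estimates below hold.

Condition on $\omega_{<j}$. Let $z'$ be a fertile neighbour of $z$, and let $A\subset Q_z^+$ have capacity at least $\kappa$. An *$(A,z')$-link* is a worm $w$ of class $i$ that visits $A$, ends in $Q_z$, and has a time $t$ with
$$w_t\in Q_{z'},\qquad\operatorname{cap}F_j(\theta_tw)\ge\kappa .$$

We bound the intensity of links from below. Let $\eta$ have law $P_x^s$, where $x\in A$ and $4R'^2\le s\le16R'^2$. Put $t_0=R'^2$. For every $y\in Q_{z'}$,
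$$p_{t_0}(y-x)+p_{t_0+1}(y-x)\ge cR'^{-d}.$$
Since $z'$ is fertile, there is $t\in\{t_0,t_0+1\}$ for which $\eta_t\in Q_{z'}$ and $\operatorname{cap}F_j(\theta_t\eta)\ge\kappa$ with probability at least $c$. When this piece stops, $\eta$ is in $Q_{z'}^+$ and has between $R'^2$ and $16R'^2$ steps left. It then ends in $Q_z$ with probability at least $c$.

Apply Lemma 2 with $J=\{i\}$ and $\sigma=e_A/2$. Then $|\tilde\sigma|\ge\kappa/4$, and $\lambda_J(s)=16^{-i}a_i$ for $s\le16R'^2$. Thus
$$\mu\big((A,z')\text{-links}\big)\ge c\,\kappa R'^2\,16^{-i}a_i\ge c\,4^{-D'}a_i/r .$$
For large $C_2$, links to all fertile neighbours of $z$ exist with probability at least $0.99$.

Now explore. Initially only $0$ is *reached*, with $A_0=Q_0^+$. This set has capacity at least $\kappa$ by $H(j,r)$. Examine reached sites once each, in the order in which they were reached.

To examine $z$, reveal the worms of class $i$ that end in $Q_z$. The examination *succeeds* if there is an $(A_z,z')$-link for every fertile neighbour $z'$. In that case each such $z'$ not yet reached becomes reached. We let $A_{z'}\subset Q_{z'}^+$ be the fattened piece supplied by one of its links.

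Each examination uses fresh worms, so it succeeds with conditional probability at least $0.99$. By sequential coupling there are independent Bernoulli$(0.99)$ variables $\xi_z$, independent of $\omega_{<j}$, such that every examined site with $\xi_z=1$ succeeds.

The fertile sites with $\xi_z=1$ form a Bernoulli site percolation on $\mathbb Z^2$ of density at least $0.98$, which is supercritical. Every site in its cluster of the origin is reached. So with positive probability, infinitely many disjoint sets $A_z$ are joined by worms to the finite set $A_0$. ∎

## 5. The upper bound for $d\ge3$

Suppose that there is no percolation. We show that, for a constant $K=K(d)$,
$$a[0,n]\le K^2\,b[0,n]\qquad\text{for all }n\ge0.\tag{10}$$

Put $D_*=D+D'+2$ and $C_3=C_1C_2$. We first note that
$$H(j,r)\quad\Longrightarrow\quad a_i\le C_3\big(r+b[j,i]\big)\ \text{ for all }i\ge j+D_*.\tag{11}$$
Indeed, apply Proposition 4(a) with $k=i-D-D'$ and with $r+b[j,i]$ in place of $r$, and then apply Proposition 5. Also, (2) gives a constant $C_4$ with $a_i\le C_4$ for $i<D_*$. Set
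$$K=\max\{G(0),\ C_4,\ 32C_3D_*,\ 4C_1(5+32C_3)\}.$$

Suppose (10) fails, and let $n$ be the first index at which it does. By minimality, $a[j,n]>K^2b[j,n]$ for every $j\le n$. With $r_j=a[j,n]/K$, this gives
$$b[j,n]\le r_j/K.\tag{12}$$
Call $j\in\{0,\dots,n\}$ *admissible* if $H(j,r_j)$ holds and $a_i\le8C_3r_j$ for all $j\le i\le n$.

Since $b_0=1$, we have $r_0\ge K$. So $0$ is admissible, by $H(0,G(0))$, (11), (12) and $K\ge C_4$. We now show that every admissible index is followed by a larger one. This is a contradiction, since there are finitely many indices.

Let $j$ be admissible. Write $r=r_j$ and $A=a[j,n]=Kr$. Any $D_*$ of the terms $a_j,\dots,a_n$ sum to at most $8C_3D_*r\le A/4$. Let $k$ be the least index with $a[j,k]\ge A/2$, and put $j'=k+D$. Then
$$k\ge j+D_*,\qquad\alpha=a[j+2,k]\ge A/4\ge r .$$
Among $a_j,\dots,a_n$, the terms with index below $j'$ sum to less than $3A/4$. Hence $j'\le n$ and $r_{j'}\ge r/4$.

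By (12), Proposition 4(b) applies. It gives $H(j',r')$ with
$$r'\le C_1\Big(\frac{(1+8C_3)r^2}{Kr/4}+\frac rK\Big)=\frac{C_1(5+32C_3)}K\,r\le\frac r4\le r_{j'} .$$
For $j'\le i\le n$, (11) and (12) give $a_i\le2C_3r\le8C_3r_{j'}$. So $j'$ is admissible, and (10) is proved.

Finally, $v\,\mathbb E[L^2;L<4^{n+1}]\le16\,a[0,n]$.

- If $d\ge5$, then $b[0,n]\le2$, so $v\Phi_d\le C$.
- If $d=4$, then $b[0,n]=n+1$, so $v\Phi_4\le C$.
- If $d=3$, then $a_n\le C2^n$. Hence $v\,\mathbb P(L\ge4^n)\le C8^{-n}$, and $v\Phi_3\le C$.

Thus $v_c\le C/\Phi_d$ for all $d\ge3$. Together with (1), this proves Theorem 1 for $d\ge5$.

## 6. The lower bound for $d=4$

The notation of this section is independent of Sections 2–5. We track how easily two walks are connected through shorter worms. Adding worms increases this quantity. Doubling the lengths of the walks decreases it, after normalization, because connections made by the two halves overlap.

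A worm has *level* $k\ge0$ if its length lies in $(2^{k-1},2^k]$. Extend each such worm by independent steps until it has exactly $2^k$ steps. This can only help percolation. Let
$$\lambda_k=v\,\mathbb P(2^{k-1}<L\le2^k),\qquad y_k=4^k\lambda_k,\qquad\varepsilon=4v\Phi_4 .$$
Then
$$\sum_{i\le k}y_i\le\varepsilon(k+1).\tag{13}$$
Put $\beta=1/(32\cdot83^4)$. We show that there is no percolation if $\varepsilon\le\beta/400$.

Two sets *touch* if they contain equal or adjacent sites. Write $A\sim_kA'$ if there is a chain $A,w_1,\dots,w_m,A'$, with $m\ge0$, in which consecutive members touch and each $w_i$ is a worm of level less than $k$.

Let $\Omega_k$ be the set of $2^k$-step paths from $0$, with the uniform probability measure. On $\Omega_k^2$ define
$$K_k(\gamma,\eta)=\sum_x\mathbb P(\gamma\sim_kx+\eta),\qquad M_k(\gamma,\eta)=\sum_x|x|\,\mathbb P(\gamma\sim_kx+\eta).$$
We regard these as kernels of operators on $L^2(\Omega_k)$. The $L^2(\Omega_k^2)$ norm $\|\cdot\|$ is then the Hilbert–Schmidt norm, which is submultiplicative. Set
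$$g_k=4^{-k}\,\mathbb EK_k,\qquad s_k=4^{-k}\|K_k\|,\qquad t_k=4^{-k}2^{-k/2}\|M_k\|,$$
where $\mathbb EK_k$ is the average over $\Omega_k^2$. Define $K_k',M_k',g_k',s_k',t_k'$ in the same way, still on $\Omega_k^2$, but with $\sim_{k+1}$ in place of $\sim_k$.

### Adding one level

If $\gamma\sim_{k+1}x+\eta$, take a chain of distinct worms and cut it at its worms of level $k$. The resulting $\sim_k$ connections occur disjointly. Take a union bound over the level-$k$ worms, which are independent of the lower levels. Then apply the BK inequality [Gr] to the independent indicators that each lower-level path is present. Summing over translations gives the pointwise bounds
$$K_k'\le\sum_{n\ge0}\lambda_k^nK_k^{n+1},\qquad M_k'\le\sum_{n\ge0}\lambda_k^n\sum_{i=0}^nK_k^iM_kK_k^{n-i}.$$
Here products are operator products, and the second bound also uses the triangle inequality for $|x|$. Hence, if $\delta_k:=y_ks_k=\lambda_k\|K_k\|<1$,
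$$g_k'\le g_k+\frac{y_ks_k^2}{1-\delta_k},\qquad s_k'\le\frac{s_k}{1-\delta_k},\qquad t_k'\le\frac{t_k}{(1-\delta_k)^2}.\tag{14}$$

### Doubling the lengths

Let $\gamma,\eta$ be independent and uniform in $\Omega_{k+1}$. Their halves, translated to start at $0$, are four independent uniform elements $\gamma^1,\gamma^2,\eta^1,\eta^2$ of $\Omega_k$. We have
$$K_{k+1}(\gamma,\eta)\le\sum_{i,j\in\{1,2\}}K_k'(\gamma^i,\eta^j).$$
In the square of this sum, four of the sixteen terms have independent factors. Cauchy–Schwarz for the other twelve gives
$$s_{k+1}^2\le\tfrac14(g_k')^2+\tfrac34(s_k')^2.\tag{15}$$

Let $\xi_i$ and $\zeta_j$ be the starting points of the halves of $\gamma$ and $\eta$, so $\xi_1=\zeta_1=0$. Then
$$M_{k+1}(\gamma,\eta)\le\sum_{i,j}\Big(M_k'(\gamma^i,\eta^j)+(|\xi_i|+|\zeta_j|)\,K_k'(\gamma^i,\eta^j)\Big).$$
Each of $|\xi_i|$ and $|\zeta_j|$ is independent of $(\gamma^i,\eta^j)$ and has second moment at most $2^k$. Therefore
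$$t_{k+1}\le(t_k'+s_k')/\sqrt2.\tag{16}$$

For the mean we keep the overlap. Let $q(x)=\mathbb P\big(X[0,2^k]\sim_{k+1}x+Y[0,2^k]\big)$. Then
$$\sum_xq(x)=4^kg_k',\qquad\sum_x|x|\,q(x)\le4^k2^{k/2}t_k'.\tag{17}$$
Use a union bound over the two halves of $\eta$. Translate $\gamma$ so that its midpoint is $0$, which does not change the sum over $x$. Now $\gamma$ is the union of two independent $2^k$-step walks from $0$.

Given $\omega$ and the chosen half of $\eta$, placed at $x$, the connection events for these two walks are independent and equally likely. By Jensen's inequality both occur with probability at least $q(x)^2$. So $4^{k+1}g_{k+1}\le2\sum_x(2q(x)-q(x)^2)$, that is,
$$g_{k+1}\le g_k'-\tfrac12\,4^{-k}\sum_xq(x)^2.\tag{18}$$

### The induction

Define $r_0=1/36$ and $r_{k+1}=r_k+\beta-5y_k$. By (13) and $\varepsilon\le\beta/400$,
$$r_k\ge\tfrac1{36}+\tfrac12\beta k,\qquad y_k\le r_k/200,\qquad r_{k+1}\le1.05\,r_k .$$
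We claim that for all $k$,
$$g_k\le1/r_k,\qquad s_k\le2/r_k,\qquad t_k\le10/r_k.\tag{19}$$
For $k=0$ no worms are available, so $K_0\le2\cdot2\cdot9=36$ and $M_0\le108$. Thus (19) holds.

Assume (19) for $k$, and write $r=r_k$. Then $\delta_k\le0.01$, and (14) gives
$$g_k'\le\frac1r+\frac{5y_k}{r^2}\le\frac{1.025}r,\qquad s_k'\le\frac{2.03}r,\qquad t_k'\le\frac{10.25}r .$$
By (15) and (16),
$$s_{k+1}\le1.84/r\le2/r_{k+1},\qquad t_{k+1}\le8.7/r\le10/r_{k+1}.$$

If $g_k'\le1/(2r)$, then $g_{k+1}\le1/r_{k+1}$ by (18). Otherwise, (17) and Markov's inequality show that $q$ has mass at least $4^k/(4r)$ in $B(41\cdot2^{k/2})$. This ball has at most $83^44^k$ sites, because $d=4$. Cauchy–Schwarz and (18) now give
$$g_{k+1}\le\frac1r-\frac{\beta-5y_k}{r^2}\le\frac1{r+\beta-5y_k}=\frac1{r_{k+1}},$$
where the second inequality is the convexity of $1/r$. This proves (19).

### Finiteness of clusters

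For $\gamma\in\Omega_k$ let $U_k(\gamma)=\sum_x\mathbb P(\{0\}\sim_kx+\gamma)$. The same chain expansion, followed by splitting $\gamma$ in half, gives
$$\|U_{k+1}\|_2\le\frac{2\|U_k\|_2}{1-\delta_k}\le3\|U_k\|_2 .$$
Hence $\|U_k\|_2\le18\cdot3^k$.

The set $\mathcal C_k=\{x:\{0\}\sim_k\{x\}\}$ has expected size at most $\min_\gamma U_k(\gamma)$, so it is almost surely finite. If $\mathcal C_{k+1}\ne\mathcal C_k$, then some worm $w$ of level $k$ satisfies $\{0\}\sim_kw$. Thus
$$\mathbb P(\mathcal C_{k+1}\ne\mathcal C_k)\le\lambda_k\|U_k\|_2\le18\,\varepsilon(k+1)(3/4)^k .$$
By Borel–Cantelli, $\bigcup_k\mathcal C_k$ is almost surely finite. It contains the cluster of the origin. Hence $v_c\ge\beta/(1600\,\Phi_4)$, and Theorem 1 holds for $d=4$.

## 7. Dimensions two and three

### The lower bound

Let $d\in\{2,3\}$ and $\Phi_d<\infty$, and write $\Psi=\Psi_d\ge1$. We use a crossing recursion as in [CZ1], in the form due to Gouéré [Go]. For integers $R\ge1$,
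$$\mathbb E\big[\min(L,R^2)^2\big]\le\sum_{n\le R^2}2n\,\mathbb P(L\ge n)\le C\Psi R^{4-d}.\tag{20}$$
So the diameter $\Delta$ of a walk of length $L$ satisfies
$$\mathbb P(\Delta>R)\le\mathbb E\min(1,CL^2R^{-4})\le C\Psi R^{-d}.$$

Let $A(x,R)$ be the event that worms of diameter at most $R$ cover a path from $B(x,R)$ to $\{y:|y-x|=2R\}$. It depends only on worms starting in $B(x,3R)$. Put $\pi(R)=\mathbb P(A(0,R))$.

Suppose that $A(0,10R)$ occurs and that no worm starting in $B(30R)$ has diameter greater than $R$. Then $A(x,R)$ and $A(x',R)$ occur for some $x,x'\in R\mathbb Z^d$ with $|x|=10R$ and $|x'|=20R$. These two events are independent, and the number of pairs $x,x'$ is bounded. So for a constant $C_5$,
$$\pi(10R)\le C_5\,\pi(R)^2+C_5v\Psi,\qquad\pi(1)\le7^dv\le C_5v\Psi .$$
If $4C_5^2v\Psi\le1$, induction gives $\pi(10^k)\le2C_5v\Psi$ for all $k$.

Let $N(R)$ be the $\mu$-measure of the worms that meet $B(2R)$ and have diameter greater than $R$. The probability that $B(R)$ meets an infinite cluster is at most $\pi(R)+N(R)$. If the model percolates, this probability tends to $1$. To exclude percolation when $v\Psi$ is small, it therefore suffices to prove
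$$\liminf_{k\to\infty}N(10^k)\le Cv\Psi.\tag{21}$$

A path of diameter $\Delta>R$ has at most $C\Delta^d\le C\Delta^4R^{d-4}$ translates meeting $B(2R)$. By (20), worms of length less than $R^2$ contribute at most $Cv\Psi$ to $N(R)$.

Now let $\ell\ge R^2$. Summed over all starting points, the expected time spent in $B(2R)$ before time $2\ell$ is $2\ell\,|B(2R)|$. For $y\in B(2R)$ we have
$$\mathbb P(y+X_t\in B(2R))\ge c\,(1+t/R^2)^{-d/2}.$$
The strong Markov property at the hitting time of $B(2R)$ yields
$$\sum_xP_x^\ell\big(\text{hit }B(2R)\big)\le\begin{cases}C\ell R,&d=3,\\ C\ell/(1+\log(\ell/R^2)),&d=2.\end{cases}$$

For $d=3$, these worms contribute at most $CvR\,\mathbb E[L;L\ge R^2]\le Cv\Psi$. This proves (21).

For $d=2$, put $u_i=\mathbb E[L;\,100^i\le L<100^{i+1}]$. Since $\Phi_2<\infty$, we have $\sum_iu_i/(1+i)<\infty$. At $R=10^k$, worms of length at least $R^2$ contribute at most
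$$Cv\sum_{i\ge k}\frac{u_i}{1+i-k}.$$
The terms with $i\ge2k$ sum to at most $2\sum_{i\ge2k}u_i/(1+i)$, which tends to $0$. Let $z_k$ be the sum of the terms with $k\le i<2k$. Exchanging the order of summation gives
$$\sum_{k\ge2}\frac{z_k}{k\log k}\le C\sum_i\frac{u_i}{1+i}<\infty .$$
Since $\sum1/(k\log k)=\infty$, we get $\liminf z_k=0$, and (21) follows. Thus $v_c\ge c/\Phi_d$ for $d=2,3$.

### The upper bound for $d=2$

A planar walk of length $\ell$ visits at least $c\ell/(1+\log\ell)$ sites on average [DE]. If $\mathbb E[L/(1+\log L)]=\infty$, the worms through any given site therefore have infinite intensity. Every site is then visited, and $v_c=0$.

It remains to prove percolation when $vn\,\mathbb P(L\ge n)$ exceeds a large constant for some $n$. By (2) we may assume that $n$ is larger than any fixed constant. Let $R=\lfloor\sqrt n\rfloor$.

Call $z\in\mathbb Z^2$ *open* if some worm starting in $Rz+[0,R)^2$ contains both

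- a left–right crossing of $Rz+[-R,2R]\times[0,R]$, and
- a top–bottom crossing of $Rz+[0,R]\times[-R,2R]$.

By Donsker's theorem and the full support of Wiener measure, a walk of length at least $n$ does this with probability at least $c$, uniformly over its starting point in the square. So sites are open independently, each with probability at least $1-\exp(-cvn\,\mathbb P(L\ge n))$.

The worms of two adjacent open sites cross a common square in perpendicular directions, so they intersect. Hence the model percolates when $vn\,\mathbb P(L\ge n)$ is large. This gives $v_c\le C/\Psi_2$ and completes the proof of Theorem 1. ∎

**Remark.** If $L\ge2$, Theorem 1 also holds for percolation of the traversed edges, which is the convention in [CZ1, CZ2, BCLRZ]. The lower bound is inherited from the site model. For the upper bound, all the connections we constructed use traversed edges, and (2) follows by considering the first step of each worm. In the planar case where every site is visited with infinite intensity, symmetry shows that every edge is traversed.
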